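\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{THEOREM}[section]
\newtheorem{pro}[theo]{PROPOSITION}
\newtheorem{lemma}[theo]{LEMMA}
\newtheorem{rk}[theo]{Remark}
\newtheorem{defn}[theo]{DEFINITION}
\newtheorem{cor}[theo]{COROLLARY}
\newenvironment{proof}{\noindent{\sf Proof.} }{\hfill$\square$\medskip}

\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\newcommand{\rad}{\mathrm{rad}}

\begin{document}

\title{Skew category and smash product for arbitrary coverings of a $k$-category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We remove the Galois hypothesis from the duality of C. Cibils and E. N. Marcos between coverings and gradings. Over a field, we show that every covering of a connected category with finite dimensional morphism spaces is a smash product with a bialgebra acting on the fibre. We determine exactly when this bialgebra can be chosen to be a Hopf algebra, an involutory Hopf algebra or a group algebra; the involutory case gives precisely the balanced coverings. For every finitely presented Hopf algebra we construct a finite dimensional triangular algebra whose coverings are classified by the actions of this Hopf algebra on sets. We deduce that an algebra without non trivial Galois coverings can have non trivial connected coverings, and we find all the possible finite orders over an algebraically closed field.
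\end{abstract}

\section{Introduction}

Let $k$ be a commutative ring. All categories are small and $k$-linear, $\cc_0$ is the set of objects of $\cc$ and ${}_y\cc_x$ is the module of morphisms from $x$ to $y$. Following K. Bongartz and P. Gabriel \cite{boga}, a $k$-functor $F:\cc\to\cb$ is a \emph{covering} if its fibres $X_a=F^{-1}(a)$ are not empty and if it induces isomorphisms
$$\bigoplus_{y'\in X_b}{}_{y'}\cc_x\ \longrightarrow\ {}_b\cb_a\ \longleftarrow\ \bigoplus_{x'\in X_a}{}_y\cc_{x'}$$
for all $x\in X_a$ and $y\in X_b$. Morphisms of coverings are functors over $\cb$. A covering is \emph{trivial} if it is a disjoint union of copies of the identity of $\cb$, and \emph{Galois} if it is the projection onto the quotient by a group $G$ acting freely on objects.

C. Cibils and E. N. Marcos proved in \cite{cima} that Galois coverings correspond to group gradings:
$$(\cc/G)\#G\cong\cc,\qquad (\cb\#G)/G\cong\cb,\qquad \cc[G]\simeq\cc/G.$$
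This unifies results of M. Cohen and S. Montgomery \cite{cm} and of E. Green \cite{g}. H. Asashiba \cite{as} has extended the correspondence to non free actions and to a $2$-equivalence, and categories with a Hopf algebra action or coaction are studied in \cite{ciso,st}. These results do not describe the coverings which are not Galois. In contrast with topology, such coverings need not be quotients of Galois ones; examples appear in \cite{crs,dr}. The closest earlier work is by J. A. de la Pe\~na and M. J. Redondo \cite{dr}. They single out the \emph{balanced} coverings, for which lifting from the source and lifting from the target agree, and they show that these share representation theoretical properties with Galois coverings. Our purpose is to classify all coverings.

In sections \ref{skew} and \ref{smash} we replace free actions by \emph{transports} and group gradings by gradings over a family of sets. We obtain the three formulas above for every covering, over any commutative ring. This part is elementary. In the language of \cite{brma,bbr}, these gradings amount to bijective entwining structures with coalgebras spanned by grouplike elements.

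In section \ref{bialg} we find what replaces the group, when $k$ is a field and $\cb$ is connected with finite dimensional morphism spaces. The main result is Theorem \ref{main}. A single bialgebra, graded on which is $\cb$, provides all the coverings of $\cb$. A covering comes from a Hopf algebra if and only if it can be dualized indefinitely, from an involutory Hopf algebra if and only if it is balanced, and from a group if and only if its lifting operators commute. Hopf algebras suffice for coverings of order two, and for coverings of locally bounded categories without multiple arrows. The Kronecker category shows that both statements are sharp. We use the universal constructions of M. Takeuchi \cite{tak}, Yu. Manin \cite{man} and D. Tambara \cite{tam}. The idea of obtaining an entwining structure from Tambara's bialgebra can be found in the work of P. Schauenburg \cite{sch}. The identities satisfied by a balanced covering turn out to be those of the quantum permutation groups of S. Wang \cite{wa}, see also \cite{bi}.

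In section \ref{simply} we show that this generality is needed already for finite dimensional triangular algebras. Every finitely presented Hopf algebra plays the role of the fundamental group for one of them (Theorem \ref{real}). Over an algebraically closed field we then determine the integers $n>1$ which are the order of a connected covering of a simply connected algebra (Theorem \ref{orders}). They are the $n\geq3$, together with $n=2$ in characteristic two. For balanced coverings they are the $n\geq4$. We also give an algebra which has an infinite connected covering, although all its coverings coming from Hopf algebras are trivial.

The last section describes the modules over an arbitrary covering as graded modules.

\section{Coverings and the skew category}\label{skew}

We begin with the structure that a covering induces on one module of morphisms.

\begin{defn}
Let $X$ and $Y$ be non empty sets. An \emph{array} on a $k$-module $V$ is a family of submodules $(V_{yx})_{y\in Y,\,x\in X}$ such that $V=\bigoplus_yV_{yx}$ for each $x$. We denote by $p_{yx}$ the corresponding projections of $V$. The array is \emph{Latin} if moreover $V=\bigoplus_xV_{yx}$ for each $y$, and we denote by $q_{yx}$ the projections for these decompositions. A Latin array is \emph{balanced} if $p_{yx}=q_{yx}$ for all $x,y$.
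\end{defn}

A morphism of arrays is a linear map which preserves each component, or equivalently which commutes with the $p_{yx}$. Its kernel, image and cokernel are arrays. Tensor products are defined by $(W\ot V)_{zx}=\bigoplus_yW_{zy}\ot V_{yx}$. An array is determined by the map
$$t:V\ot kX\to V\ot kY,\qquad t(v\ot x)=\sum_yp_{yx}(v)\ot y.$$

\begin{lemma}\label{latin}
An array is Latin if and only if $t$ is bijective, and then $t^{-1}(v\ot y)=\sum_xq_{yx}(v)\ot x$. Direct sums and tensor products of Latin arrays are Latin. So are kernels, images and cokernels of morphisms between Latin arrays.
\end{lemma}

\begin{proof}
The source of $t$ is $\bigoplus_{x,y}V_{yx}\ot x$, and $t$ is the direct sum over $y$ of the addition maps $\bigoplus_xV_{yx}\to V$. This proves the first sentence. The map $t$ of $W\ot V$ is the composite of the maps induced by those of $V$ and $W$. The other assertions hold because $t$ is natural and tensoring with $kX$ or $kY$ is exact.
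\end{proof}

A covering $F:\cc\to\cb$ is faithful, and the submodules $F({}_y\cc_x)$ form a Latin array on each ${}_b\cb_a$. The covering is balanced in the sense of \cite{dr} when all these arrays are balanced.

Consider now a category $\cc$ with an equivalence relation $\sim$ on $\cc_0$. For a class $\alpha$ we put ${}_y\cc_\alpha=\bigoplus_{x\in\alpha}{}_y\cc_x$, and we write $f_x$ for the components of an element $f$.

\begin{defn}
A \emph{transport} $T$ on $\cc$ is an equivalence relation on $\cc_0$ together with linear maps $T_{y'}:{}_y\cc_\alpha\to{}_{y'}\cc_\alpha$, for all $y\sim y'$ and all classes $\alpha$, such that:
\begin{enumerate}
\item $T_y$ is the identity on ${}_y\cc_\alpha$, and $T_{y''}T_{y'}=T_{y''}$;
\item $T_{x'}(1_x)=1_{x'}$, and $T_{z'}(gf)=\sum_{y'\sim y}(T_{z'}g)_{y'}\,T_{y'}f$ for $g\in{}_z\cc_y$, $f\in{}_y\cc_x$ and $z'\sim z$;
\item for $x\in\alpha$ and any $y'$, the map $\bigoplus_{y\sim y'}{}_y\cc_x\to{}_{y'}\cc_\alpha$ induced by $T_{y'}$ is bijective.
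\end{enumerate}
The \emph{skew category} $\cc[T]$ has the objects of $\cc$, morphisms ${}_y\cc[T]_x={}_y\cc_\alpha$ where $\alpha$ is the class of $x$, and composition $g*f=\sum_{y'}g_{y'}\,T_{y'}f$. The \emph{quotient} $\cc/T$ has the classes as objects, morphisms
$${}_\beta(\cc/T)_\alpha=\Big(\bigoplus_{y\in\beta}{}_y\cc_\alpha\Big)\Big/\langle f-T_{y'}f\rangle,$$
and composition induced by $*$.
\end{defn}

A free action of a group $G$ gives a transport whose classes are the orbits, with $T_{sy}f=sf$ for $f\in{}_y\cc_\alpha$. In this case $\cc[T]$ and $\cc/T$ are the categories $\cc[G]$ and $\cc/G$ of \cite{cima}.

\begin{theo}\label{quotient}
Let $T$ be a transport on $\cc$. Then $\cc[T]$ and $\cc/T$ are equivalent categories and the projection $\cc\to\cc/T$ is a covering. Up to an isomorphism of the base, every covering with source $\cc$ is obtained in this way from a unique transport.
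\end{theo}

\begin{proof}
Axioms 1 and 2 show that the $1_x$ are identities for $*$, and that
$$g*T_{y'}f=g*f,\qquad T_{z'}(g*f)=(T_{z'}g)*f.$$
Hence $h*(g*f)=\sum_{z',y'}h_{z'}(T_{z'}g)_{y'}T_{y'}f=(h*g)*f$, and $*$ is well defined on $\cc/T$. By axiom 1 each ${}_y\cc_\alpha$ maps isomorphically onto ${}_\beta(\cc/T)_\alpha$. Thus $\cc[T]\to\cc/T$ is fully faithful and surjective on objects, and the projection from $\cc$ satisfies one of the covering conditions. Axiom 3 is the other one.

Conversely let $F:\cc\to\cb$ be a covering. The classes have to be the fibres, and $T_{y'}f$ has to be the unique element of ${}_{y'}\cc_\alpha$ with image $F(f)$. With this definition axioms 1 and 2 are checked by applying $F$, and axiom 3 follows from the two covering conditions. Then $F$ induces an isomorphism $\cc/T\to\cb$.
\end{proof}

\section{Smash product category}\label{smash}

\begin{defn}
Let $X=(X_a)_{a\in\cb_0}$ be a family of non empty sets. An \emph{$X$-grading} of $\cb$ consists of a Latin array $(\cb_{yx})_{y\in X_b,\,x\in X_a}$ on each ${}_b\cb_a$, such that $\cb_{zy}\cb_{yx}\subset\cb_{zx}$ and $1_a\in\cb_{xx}$. The \emph{smash product} $\cb\#X$ has the disjoint union of the $X_a$ as set of objects, morphisms ${}_y(\cb\#X)_x=\cb_{yx}$, and the composition of $\cb$.
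\end{defn}

Since $gf=\sum_{y,z}p_{zy}(g)p_{yx}(f)$, an $X$-grading satisfies
\begin{equation}\label{mult}
p_{zx}(gf)=\sum_yp_{zy}(g)\,p_{yx}(f),\qquad p_{yx}(1_a)=\delta_{yx}1_a.
\end{equation}
A morphism from an $X$-grading to an $X'$-grading is a family of maps $\phi_a:X_a\to X'_a$ such that $\cb_{yx}\subset\cb_{\phi y,\phi x}$. An equivalent condition is $(1\ot\phi_b)t=t'(1\ot\phi_a)$ for each ${}_b\cb_a$.

\begin{theo}\label{duality}
The smash product is an equivalence from the category of gradings of $\cb$ by families of sets to the category of all coverings of $\cb$. In particular $\cb\#X$ has a canonical transport $T$, and
$$(\cb\#X)/T\cong\cb,\qquad(\cb\#X)[T]\simeq\cb.$$
If $T$ is a transport on a category $\cc$ and $X$ is its family of classes, then $\cc/T$ is $X$-graded and $(\cc/T)\#X\cong\cc$.
\end{theo}

\begin{proof}
The inclusions $\cb_{yx}\subset{}_b\cb_a$ define a functor $\cb\#X\to\cb$, which is a covering since the arrays are Latin. A functor over $\cb$ between two smash products is given on morphisms by inclusions, so it is the same as a morphism of gradings. A covering $F:\cc\to\cb$ gives the grading $\cb_{yx}=F({}_y\cc_x)$ and an isomorphism $\cc\to\cb\#X$ over $\cb$. The remaining assertions follow from Theorem \ref{quotient}.
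\end{proof}

\begin{rk}\label{group}\rm
Let $\cb$ be graded by a group $G$ and let $X$ be a non empty left $G$-set. We obtain a grading with $X_a=X$ and $\cb_{yx}=\bigoplus_{sx=y}{}_b\cb_a^s$. For $X=G$, sending $(a,s)$ to $s^{-1}\in X_a$ identifies the category $\cb\#G$ of \cite{cima} with ours. For $X=G/K$ we obtain its quotient by the subgroup $K$.
\end{rk}

\begin{rk}\rm
Let $\cb$ have one object with endomorphism algebra $A$, and let $X$ have $n$ elements. By the theorem, the algebra of all morphisms of $(\cb\#X)[T]$ is $M_n(A)$. This extends the Duality Theorem for graded rings of \cite{cm} to all finite coverings.
\end{rk}

\section{Gradings by bialgebras}\label{bialg}

In this section and the next one $k$ is a field, and $\cb$ is connected with finite dimensional morphism spaces. For a Latin array on a space $V$ of dimension $d>0$ we have $d|X|=\sum_{x,y}\dim V_{yx}=d|Y|$. Hence all the fibres of a covering have the same cardinality, called its \emph{order}, and we may identify them with one set $X$.

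Let $H$ be a bialgebra. An \emph{$H$-grading} of $\cb$ is a right $H$-comodule structure $f\mapsto f_{(0)}\ot f_{(1)}$ on each ${}_b\cb_a$ such that composition is colinear and identities are coinvariant. We regard $kX$ as a coalgebra in which the elements of $X$ are grouplike.

\begin{defn}
An \emph{$H$-set} is a non empty set $X$ with a left $H$-module structure on $kX$ such that for $h\in H$ and $x\in X$
\begin{equation}\label{hset}
\Delta(hx)=h_{(1)}x\ot h_{(2)}x,\qquad\ep(hx)=\ep(h).
\end{equation}
A morphism of $H$-sets is a map whose linear extension is $H$-linear.
\end{defn}

The elements $h$ which satisfy (\ref{hset}) for all $x$ form a subalgebra, so it is enough to check (\ref{hset}) on generators. Write $hx=\sum_yu_{yx}(h)y$. Then (\ref{hset}) means that for each $x$ the $u_{yx}$ are orthogonal idempotents of $H^*$ with sum $\ep$. Therefore an $H$-grading and an $H$-set provide arrays
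$$p_{yx}(f)=f_{(0)}u_{yx}(f_{(1)}),\qquad t(f\ot x)=f_{(0)}\ot f_{(1)}x,$$
which satisfy (\ref{mult}). If they are Latin, we say that a covering isomorphic to $\cb\#X$ is \emph{defined over $H$}. They are always Latin when $H$ has an antipode $S$, since $f\ot y\mapsto f_{(0)}\ot S(f_{(1)})y$ is inverse to $t$. For $H=kG$ we recover Remark \ref{group}. We do not require antipodes to be bijective, and we call $H$ \emph{involutory} if $S^2=1$.

\begin{defn}
The \emph{dual} of a Latin array on a finite dimensional space $V$ is the array $(V^*_{xy})$ on $V^*$ whose projections are the transposes $q_{yx}^*$. In other words
$$V^*_{xy}=\Big(\bigoplus_{x'\neq x}V_{yx'}\Big)^\perp.$$
A Latin array is \emph{dualizable} if its dual is Latin, the dual of the latter is Latin, and so on indefinitely.
\end{defn}

Given a basis $(v_i)$ of $V$, we view $t$ as the matrix of operators $t_{ij}$ defined by $t(v_j\ot x)=\sum_iv_i\ot t_{ij}x$. The fact that the $p_{yx}$ are orthogonal idempotents with sum $1$ for each $x$ reads
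\begin{equation}\label{comatrix}
\Delta(t_{ij}x)=\sum_lt_{il}x\ot t_{lj}x,\qquad\ep(t_{ij}x)=\delta_{ij}.
\end{equation}
By Lemma \ref{latin}, the matrix of the dual array is the transpose of the matrix $t^{-1}$.

\begin{lemma}\label{bidual}
A Latin array on a finite dimensional space is balanced if and only if its dual is Latin and its second dual is the original array.
\end{lemma}

\begin{proof}
Suppose $p=q$. For each $x$ the $q^*_{yx}$ are then orthogonal idempotents with sum $1$. Hence the dual is Latin and balanced, and the second dual has projections $q_{yx}=p_{yx}$.

Conversely assume that the dual is Latin, and let $r_{yx}$ be the projections of the second dual. Since $r_{yx}^*$ and $q_{yx}^*$ have the same image, $r_{yx}$ and $q_{yx}$ have the same kernel. If $r=p$, the idempotents $p_{yx}$ and $q_{yx}$ have the same kernel and the same image, so they are equal.
\end{proof}

\begin{theo}\label{main}
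Let $F$ be a covering of $\cb$, of finite or infinite order.
\begin{enumerate}
\item $F$ is defined over a bialgebra.
\item $F$ is defined over a Hopf algebra if and only if all its arrays are dualizable.
\item $F$ is defined over an involutory Hopf algebra if and only if it is balanced.
\item $F$ is defined over a group algebra if and only if on each ${}_b\cb_a$ the projections $p_{yx}$ commute.
\end{enumerate}
In each of the first three cases the bialgebra and the grading of $\cb$ can be chosen independently of $F$.
\end{theo}

\begin{proof}
A square matrix $e$ over a bialgebra is called multiplicative if $\Delta e_{ij}=\sum_le_{il}\ot e_{lj}$ and $\ep e_{ij}=\delta_{ij}$. Let $e,e'$ be multiplicative, let $\mu$ be a scalar matrix and put $r=\mu e-e'\mu$. Then $\ep r_{ij}=0$ and
$$\Delta r_{ij}=\sum_lr_{il}\ot e_{lj}+\sum_le'_{il}\ot r_{lj}.$$
If there is an antipode, then $S(r)=\mu e^{-1}-e'^{-1}\mu=-e'^{-1}re^{-1}$. Consequently the quotient of a bialgebra, or of a Hopf algebra, by relations of the form $\mu e=e'\mu$ is again a bialgebra, or a Hopf algebra.

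1. For each pair of objects choose a basis of $V={}_b\cb_a$. Consider the free algebra on the entries of multiplicative matrices $e^V$ of size $\dim V$. For each composition $\mu:W\ot V\to Z$ and each unit $\iota:k\to V={}_a\cb_a$ we impose
\begin{equation}\label{rel}
\mu\,e^{W\ot V}=e^Z\mu,\qquad\iota=e^V\iota,
\end{equation}
where $e^{W\ot V}$ has entries $e^W_{ij}e^V_{i'j'}$. We obtain a bialgebra $U$, and $v_j\mapsto\sum_iv_i\ot e^V_{ij}$ is a $U$-grading of $\cb$. By Theorem \ref{duality} the covering $F$ is given by an $X$-grading. By (\ref{mult}) its matrices $t^V$ satisfy (\ref{rel}), so they make $kX$ a $U$-module. By (\ref{comatrix}) $X$ is a $U$-set, and the associated arrays are those of $F$.

2. Consider the algebra generated by the entries of multiplicative matrices $e^{V,m}$ for $m\geq0$, subject to the relations saying that the transpose of $e^{V,m+1}$ is the inverse of $e^{V,m}$. This is a free Hopf algebra in the sense of \cite{tak}, with $S(e^{V,m})=(e^{V,m})^{-1}$. We impose (\ref{rel}) on the $e^{V,0}$ and obtain a Hopf algebra $U'$ together with a $U'$-grading of $\cb$. If the arrays of $F$ are dualizable, let $e^{V,m}$ act on $kX$ by the matrix of the $m$-th dual of $V$. All the relations hold, and by (\ref{comatrix}) $X$ is a $U'$-set which gives $F$.

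Conversely suppose that $F$ is defined over a Hopf algebra. Let $e^0$ be the matrix of the comodule $V$ and let $e^{m+1}$ be the transpose of $S(e^m)=(e^m)^{-1}$. All these matrices are multiplicative, hence invertible. By induction $e^m$ acts on $kX$ by the matrix of the $m$-th dual, which is therefore Latin by Lemma \ref{latin}.

3. In the previous paragraph $e^2=S^2(e^0)$. If $S^2=1$, Lemma \ref{bidual} shows that $F$ is balanced. Conversely let $U''$ be the quotient of $U'$ by the relations $e^{V,m+2}=e^{V,m}$. It is an involutory Hopf algebra. If $F$ is balanced, Lemma \ref{bidual} shows that its arrays are dualizable and that the action of $U'$ factors through $U''$.

4. The projections of Remark \ref{group} commute. Conversely, commuting projections of $V={}_b\cb_a$ are simultaneously diagonalizable. On a joint eigenspace, for each $x$ exactly one $p_{yx}$ acts as $1$. Thus
$$V=\bigoplus_{\sigma:X\to X}V^\sigma,\quad\mbox{where } V^\sigma=\bigcap_xV_{\sigma x,x},\quad\mbox{and}\quad V_{yx}=\bigoplus_{\sigma x=y}V^\sigma.$$
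The map $t$ is $1\ot\sigma$ on $V^\sigma\ot kX$, so $\sigma$ is bijective whenever $V^\sigma\neq0$. The formula for $V^\sigma$ shows that ${}_c\cb_b^\tau\,{}_b\cb_a^\sigma\subset{}_c\cb_a^{\tau\sigma}$. We have obtained a grading by the symmetric group of $X$ which gives $F$.
\end{proof}

\begin{cor}\label{small}
A covering of order $2$ is defined over a Hopf algebra. A balanced covering of order at most $3$ is defined over a group algebra.
\end{cor}

\begin{proof}
If $X=\{x,x'\}$ then $V^*_{xy}=V_{yx'}^\perp$, and annihilators of two complementary subspaces are complementary. So the dual of any Latin array of order $2$ is Latin.

The second assertion follows from a well known computation, see \cite{wa,lmr}. In a balanced array, distinct projections with the same $x$ or with the same $y$ are orthogonal. After renumbering it is enough to consider $p_{11}$ and $p_{22}$. They are equal in order $2$. In order $3$ we have $p_{11}p_{22}p_{12}=0$ and
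$$p_{11}p_{22}p_{13}=p_{11}(1-p_{21}-p_{23})p_{13}=0.$$
Hence $p_{11}p_{22}=p_{11}p_{22}p_{11}$. Reversing all products gives $p_{22}p_{11}=p_{11}p_{22}p_{11}$.
\end{proof}

Recall that a category is locally bounded if its endomorphism algebras are local, distinct objects are not isomorphic, and the morphisms from or to any given object span a finite dimensional space.

\begin{pro}\label{arrows}
Let $k$ be algebraically closed and let $F:\cc\to\cb$ be a covering of locally bounded categories. If the quiver of $\cb$ has no multiple arrows, then $F$ is defined over a Hopf algebra.
\end{pro}

\begin{proof}
We first show that the radical of ${}_b\cb_a$ is a Latin subarray. This is clear for $a\neq b$. Let $a=b$ and suppose that $f\in\cb_{yx}$ has an inverse $g$ in $\cb$. By (\ref{mult}) we have $p_{xy}(g)f=1_x$, so $f$ is invertible in $\cc$ because ${}_y\cc_y$ is local. Thus $F$ sends radical morphisms to radical morphisms. Both $\bigoplus_y\rad({}_y\cc_x)$ and $\bigoplus_x\rad({}_y\cc_x)$ have codimension one in ${}_a\cb_a$, so they coincide with its radical.

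By Lemma \ref{latin}, all powers $\rad^n$ and all quotients $\rad^n/\rad^{n+1}$ are Latin arrays. Each of these quotients is an image of a direct sum of one dimensional arrays, since the spaces $\rad/\rad^2$ have dimension at most one. So its projections commute, and as in Theorem \ref{main}(4) it is a direct sum of one dimensional Latin arrays. In a suitable basis the matrix $t$ of ${}_b\cb_a$ is therefore triangular with invertible diagonal entries. This property passes to the transpose of the inverse, so the array is dualizable.
\end{proof}

We close the section with coverings of the Kronecker category, which has two objects $a,b$, endomorphism algebras $k$, a two dimensional space $V={}_b\cb_a$, and ${}_a\cb_b=0$. Let $X=\mathbb{Z}/n$ with $n\geq3$. Choose lines $L_i\neq M_i$ in $V$ and put $V_{ii}=L_i$ and $V_{i+1,i}=M_i$, the other components being zero. This array is Latin if and only if $L_i\neq M_{i-1}$ for all $i$, and the covering category is then a crown with $2n$ vertices. The dual has components
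$$V^*_{ii}=M_{i-1}^\perp,\qquad V^*_{i,i+1}=L_{i+1}^\perp.$$
It is Latin if and only if $L_{i+1}\neq M_{i-1}$ for all $i$, and then the second dual is obtained by replacing $(L_i,M_i)$ by $(L_{i+1},M_{i-1})$. By induction the $m$-th dual, if defined, is Latin if and only if $L_i\neq M_{i-m-1}$ for all $i$. Hence the covering is defined over a Hopf algebra exactly when no $L_i$ is equal to an $M_j$.

Take the $L_i$ pairwise distinct and $M_i=L_{i-1}$. The first dual which is not Latin is the $(n-2)$-th one. For $n=3$ this gives, over any field, a covering which is not defined over a Hopf algebra. Over an infinite field it also shows that no fixed number of duals suffices in Theorem \ref{main}(2).

\section{Coverings of simply connected algebras}\label{simply}

By a \emph{triangular algebra} we mean a connected category with finitely many objects, finite dimensional morphism spaces, endomorphism algebras $k$, and no oriented cycle in its quiver. We say that $\cb$ is \emph{simply connected} if all its Galois coverings are trivial. A Hopf algebra $H$ has \emph{no group quotient} if every bialgebra map from $H$ to a group algebra is $h\mapsto\ep(h)1$.

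\begin{theo}\label{real}
Let $H$ be a Hopf algebra which is finitely presented as an algebra. There is an $H$-graded triangular algebra $\cb_H$, with radical cube zero, such that $X\mapsto\cb_H\#X$ is an equivalence from the category of $H$-sets to the category of all coverings of $\cb_H$.
\end{theo}

\begin{proof}
Choose a finite dimensional subcoalgebra $D_0$ which contains $1$ and generates $H$, with relations of degree at most $N$, where $N\geq1$. Put $D=D_0^N$. Let $\lambda$ be a linear map from $D^2$ to an algebra, with $\lambda(1)=1$ and $\lambda(dd')=\lambda(d)\lambda(d')$ for $d,d'\in D$. Then $\lambda$ is multiplicative on products of at most $N$ elements of $D_0$, so $\lambda|_D$ extends to an algebra map on $H$.

Consider the comodule algebra $H\ot k[\eta]/(\eta^2)$, with $\eta$ coinvariant, and its subcomodule $V=D\oplus D\eta$. For $\varphi\in D^*$ let $L_\varphi(d)=\varphi(d_{(1)})d_{(2)}$; this is a colinear endomorphism of $D$. Let $\mathcal{U}$ be the finite set of subcomodules
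$$k1,\qquad D,\qquad D\eta,\qquad\Gamma_\varphi=\{d+L_\varphi(d)\eta\mid d\in D\},$$
where $\varphi$ runs through a basis of $D^*$ containing $\ep$. The category $\cb=\cb_H$ has objects $0,1,2$, and an object $s=(i,U)$ for each $i\in\{0,1\}$ and $U\in\mathcal{U}$. Its non zero morphism spaces between distinct objects are
$${}_1\cb_0={}_2\cb_1=V,\qquad{}_2\cb_0=V^2,\qquad{}_i\cb_s=k,\qquad{}_{i+1}\cb_s=V/U.$$
Composition is given by the product $V\ot V\to V^2$ and by the projections $V\to V/U$. It is associative since products of three radical morphisms lie in zero spaces. Clearly $\cb$ is $H$-graded.

Consider any covering of $\cb$, viewed as a grading by a family of sets. A one dimensional Latin array is the graph of a bijection, and we use ${}_i\cb_s$ to identify $X_s$ with $X_i$. Then $V\to V/U$ is a morphism of arrays. By Lemma \ref{latin} each $U\in\mathcal{U}$ is a Latin subarray of both ${}_1\cb_0$ and ${}_2\cb_1$. We use $U=k1$ to identify $X_0$, $X_1$ and $X_2$ with one set $X$. The inclusion $V\subset V^2$ is both $v\mapsto1v$ and $v\mapsto v1$, so it is a morphism for each of the two arrays on $V$. Therefore these arrays coincide, and their projections are the restrictions of the projections $p_{yx}$ of $V^2$.

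The $p_{yx}$ preserve $D$, $D\eta$ and $\Gamma_\ep$, so $p_{yx}(d\eta)=p_{yx}(d)\eta$. They preserve each $\Gamma_\varphi$, so they commute on $D$ with all the $L_\varphi$. By (\ref{mult}) they also preserve $D^2$. For $d\in D^2$ we put
$$u_{yx}(d)=\ep(p_{yx}d),\qquad\lambda(d)x=\sum_yu_{yx}(d)y.$$
Then $\lambda(1)=1$, and (\ref{mult}) gives $\lambda(dd')=\lambda(d)\lambda(d')$ for $d,d'\in D$. Hence $kX$ is an $H$-module. For $d\in D$ and $\varphi\in D^*$ we have
$$\varphi(p_{yx}d)=\ep(L_\varphi p_{yx}d)=\ep(p_{yx}L_\varphi d)=\varphi(d_{(1)})u_{yx}(d_{(2)}),$$
that is $p_{yx}d=d_{(1)}u_{yx}(d_{(2)})$. It follows that
$$u_{yx}(d_{(1)})u_{y'x}(d_{(2)})=\ep(p_{yx}p_{y'x}d)=\delta_{yy'}u_{yx}(d),\qquad\sum_yu_{yx}(d)=\ep(d).$$
So (\ref{hset}) holds on $D$, and $X$ is an $H$-set. It induces the given array on $D$, hence those on $V$, on $V^2$ and on the $V/U$. The covering is thus isomorphic to $\cb\#X$.

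Finally let $(\phi_a)$ be a morphism between the gradings given by two $H$-sets. We apply $(1\ot\phi_b)t=t'(1\ot\phi_a)$ to the coinvariant elements $1$ of ${}_i\cb_s$, ${}_1\cb_0$ and ${}_2\cb_1$, and find that all the $\phi_a$ are one map $\phi$. Applying the same equality to $d\ot x$, followed by $\ep\ot1$, gives $\phi(dx)=d\phi(x)$ for $d\in D$. So $\phi$ is a morphism of $H$-sets, and the functor is fully faithful.
\end{proof}

\begin{cor}\label{sc}
If $H$ has no group quotient, then $\cb_H$ is simply connected. If the grouplike elements of $H$ act transitively on an $H$-set $X$, then $\cb_H\#X$ is connected.
\end{cor}

\begin{proof}
A Galois covering with group $G$ corresponds to an $H$-set $X$ on which $G$ acts simply transitively by automorphisms. Fix $x\in X$ and define $\theta(h)\in kG$ by $hx=\theta(h)x$. Then $\theta$ is a bialgebra map $H\to kG^{\mathrm{op}}$. So $hx=\ep(h)x$ for every $x$, and the covering is trivial.

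The objects of $\cb_H\#X$ labelled by the same $x$ are linked by the morphisms $1$. A connected component therefore corresponds to a subset $X'$ of $X$, and $kX'$ is stable under $D$, hence under $H$. This proves the second assertion.
\end{proof}

We now need Hopf algebras acting on small sets. The action of the small quantum $\mathfrak{sl}_2$ used below is known from \cite{ms}. The twist of $A_5$ is due to D. Nikshych \cite{ni}, and its action on four points to T. Banica and J. Bichon \cite{bb}. We give the verifications, since we need every characteristic.

\begin{lemma}\label{examples}
Let $k$ be algebraically closed. Put $m=2$ in characteristic two and $m=3$ otherwise. There are finitely presented Hopf algebras $H'$ and $H''$ with no group quotient, an $H'$-set with $m$ elements and an $H''$-set with $4$ elements, such that $H''$ is involutory and in both cases the grouplike elements act transitively.
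\end{lemma}

\begin{proof}
For a grouplike $g$, call $z$ \emph{$g$-primitive} if $\Delta z=z\ot1+g\ot z$. Then $S(z)=-g^{-1}z$ and $S^2(z)=g^{-1}zg$. Freely adjoining such elements to a group algebra gives a Hopf algebra, and so does factoring out such elements. In a group algebra the $g$-primitive elements are the multiples of $1-g$. If $g$ permutes $X$ and $c:X\to k$ is any function, the rule
$$zx=c(x)(x-gx)$$
satisfies (\ref{hset}). If a permutation $h$ commutes with $g$, then $hzh^{-1}$ is given by the function $c\circ h^{-1}$. In what follows $\theta$ is a bialgebra map to a group algebra.

\emph{The algebra $H'$ in characteristic $2$ or $3$.} We take an invertible grouplike $g$ and a $g$-primitive $z$ with the relation
\begin{equation}\label{jordan}
gzg^{-1}=z+1-g.
\end{equation}
It acts on $\{x_i\}_{i\in\mathbb{Z}/m}$ by $gx_i=x_{i-1}$ and $c(x_i)=i$. Since $\theta(z)$ commutes with $\theta(g)$, we get $\theta(g)=1$ and then $\theta(z)=0$.

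\emph{The algebra $H'$ in the other characteristics.} Let $\omega$ be a primitive cube root of unity. We take a grouplike $g$ with $g^3=1$ and $g$-primitive elements $z,z'$ with
$$gz=\omega zg,\qquad gz'=\omega^{-1}z'g,\qquad zz'-\omega^{-1}z'z=(1-\omega^{-1})(1-g^2).$$
By the first two relations, both sides of the last one are $g^2$-primitive. For $i\in\mathbb{Z}/3$ let $gx_i=x_{i+1}$, $zx_i=\omega^{-i}(x_i-x_{i+1})$ and $z'x_i=\omega^i(x_i-x_{i+1})$. Then $zz'$ acts as $(1-\omega^{-1}g)(1-g)$ and $z'z$ acts as $(1-\omega g)(1-g)$, so the relations hold. Since $\theta(z)$ and $\theta(z')$ commute with $\theta(g)$, they vanish. Thus $\theta(g)^2=1$, and $\theta(g)=1$.

\emph{The algebra $H''$ in characteristic $2$.} Let $g_1,g_2$ generate a Klein four group. We take $g_i$-primitive elements $z_i$ with
$$g_iz_i=z_ig_i,\qquad g_jz_ig_j^{-1}=z_i+1-g_i\qquad(\{i,j\}=\{1,2\}).$$
This Hopf algebra is involutory. It acts on $X=\mathbb{F}_2^2$: the element $g_i$ adds $1$ to the $i$-th coordinate, and the function $c$ of $z_i$ is the $j$-th coordinate. As before $\theta(g_i)=1$ and $\theta(z_i)=0$.

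\emph{The algebra $H''$ in the other characteristics.} The rotation group $A_5$ of the icosahedron is realized in $SO_3(\mathbb{Z}[\frac12,\tau])$, where $\tau^2=\tau+1$, in such a way that it contains the diagonal Klein group $K$. Hence it acts by automorphisms on the algebra $Q$ of Hamilton's quaternions over $k$. The group $K$ acts on the standard basis of $Q$ through its four characters, and we denote this basis by $(a_\chi)$. We have $a_\chi a_\psi=\sigma(\chi,\psi)a_{\chi\psi}$ for a normalized $2$-cocycle $\sigma$ with values $\pm1$.

Let $1_\chi$ be the primitive idempotents of $kK$. Then $J=\sum\sigma(\chi,\psi)1_\chi\ot1_\psi$ is a Drinfeld twist. The algebra $kA_5$ with coproduct $J\Delta(-)J^{-1}$ is therefore a Hopf algebra $H''$, with antipode $\nu S(-)\nu^{-1}$ for a unit $\nu\in kK$, see \cite[\S2.3]{maj}. It is involutory since $S(\nu)=\nu$.

The dual $Q^*$ is a module coalgebra over $kA_5$. With the coproduct $J\Delta$ it is a module coalgebra over $H''$. On the dual basis this coproduct is $a^*_\xi\mapsto\sum_{\chi\psi=\xi}a^*_\chi\ot a^*_\psi$. So the four elements $\sum_\chi\chi(s)a_\chi^*$, for $s\in K$, form a basis of grouplike elements. They are permuted transitively by $K$, whose elements are grouplike in $H''$.

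Suppose that $\theta$ is not trivial. It is then injective on the simple group $A_5$. It is also injective on $kK$, because distinct grouplike elements are linearly independent. Since group algebras are cocommutative, the image under $\theta\ot\theta$ of
$$J_{21}^{-1}J=\sum\sigma(\chi,\psi)\sigma(\psi,\chi)\,1_\chi\ot1_\psi$$
commutes with $\theta(s)\ot\theta(s)$ for all $s\in A_5$. The matrix of coefficients is the character table of $K$, which is invertible. Hence $\theta(A_5)$ normalizes $\theta(kK)\cong k^4$. Every homomorphism $A_5\to S_4$ is trivial, so $\theta(A_5)$ centralizes $\theta(K)$. This is impossible, since $K$ is not central in $A_5$.
\end{proof}

\begin{theo}\label{orders}
Let $k$ be algebraically closed. Put $m=2$ in characteristic two and $m=3$ otherwise.
\begin{enumerate}
\item If $\cb$ is simply connected, then its coverings of order less than $m$ and its balanced coverings of order less than $4$ are trivial.
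\item There is a simply connected triangular algebra which has a connected covering of every finite order $n\geq m$, and a connected balanced covering of every finite order $n\geq4$.
\end{enumerate}
\end{theo}

\begin{proof}
1. For any grading of $\cb$ by a group $G$, the covering $\cb\#G$ is trivial. A section of it provides elements $s_a\in G$ such that each ${}_b\cb_a$ is homogeneous of degree $s_bs_a^{-1}$. Hence all coverings defined over a group algebra are trivial. Corollary \ref{small} settles the balanced case.

It remains to consider a covering of order $2$ in characteristic different from $2$. On each morphism space we put
$$\alpha=p_{11}-p_{12}=p_{22}-p_{21},\qquad\beta=p_{11}+p_{12}-1.$$
By (\ref{mult}) we have $\alpha(1_a)=1_a$ and $\alpha(gf)=\alpha(g)\alpha(f)$. If $\alpha f=0$, then $p_{y1}f=p_{y2}f$ belongs to $\cb_{y1}\cap\cb_{y2}=0$ for $y=1,2$, so $f=0$. Thus $\alpha$ is an automorphism of $\cb$, and its generalized eigenspaces form a grading by the group $k^\times$. By the first paragraph $\alpha$ has a single eigenvalue $\lambda$ on each non zero morphism space. Since $p_{11}$ and $p_{12}$ are idempotent, $\alpha\beta=-\beta\alpha$. So $\beta$ takes its values in the generalized eigenspace for $-\lambda$, which is zero. Therefore $p_{12}=1-p_{11}$ and all the projections commute. By Theorem \ref{main}(4) the covering is defined over a group algebra, hence it is trivial.

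2. The free product $H=H'*H'*H''*H''$ is a finitely presented Hopf algebra with no group quotient. By Corollary \ref{sc} the algebra $\cb_H$ is simply connected.

Let $r=m$ or $r=4$, and let $n\geq r$. Consider the intervals of $r$ elements in $X=\{1,\dots,n\}$ which start at $1,r,2r-1,\dots$. If they do not reach $n$, add the interval of the last $r$ elements. These intervals cover $X$, consecutive ones meet, and non consecutive ones are disjoint. We use the two copies of $H'$ if $r=m$, and those of $H''$ if $r=4$. The first copy acts as in Lemma \ref{examples} on each odd numbered interval, and the second copy on each even numbered interval. Each copy acts through $\ep$ on its remaining points, and the two other factors act through $\ep$ everywhere. Then $X$ is an $H$-set on which the grouplike elements act transitively, so $\cb_H\#X$ is connected. For $r=4$ this covering is defined over the involutory quotient $H''*H''$, so it is balanced by Theorem \ref{main}(3).
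\end{proof}

In particular the bound $3$ in Corollary \ref{small} is optimal. We show finally that Hopf algebras do not even detect the existence of coverings.

\begin{theo}\label{nohopf}
Over any field there is a triangular algebra with seven objects which has a connected covering of infinite order, while all its coverings defined over a Hopf algebra are trivial.
\end{theo}

\begin{proof}
Let $W$ have basis $v_0,v_1,w_0,w_1$ and let $e$ be the sum of these vectors. Any four of the five vectors form a basis. In $W\ot W$ we consider the subspaces
$$R_0=k(w_0\ot v_0),\quad R_1=k(w_1\ot v_1),\quad R_2=k(e\ot e),\quad R_3=\{e\ot f-f\ot e\mid f\in W\}.$$
Let $\cb$ have objects $a,b,c,d_0,\dots,d_3$, with the evident composition on the spaces
$${}_b\cb_a={}_c\cb_b={}_{d_i}\cb_b=W,\quad{}_c\cb_a=W\ot W,\quad{}_{d_i}\cb_c=k,\quad{}_{d_i}\cb_a=(W\ot W)/R_i.$$

On $X=\{0,1,2,\dots\}$ we draw, for each $x$ and for $i=0,1$, an arrow $x\to2x+i$ labelled $v_i$ and an arrow $2x+i\to x$ labelled $w_i$. We also draw a loop labelled $e$ at each $x$. Let $W_{yx}$ be the span of the labels of the arrows from $x$ to $y$. The labels leaving a vertex are $e,v_0,v_1$ and one $w_i$. Those entering it are $e,w_0,w_1$ and one $v_i$. So this array is Latin. The tensors $w_i\ot v_i$ and $e\ot e$ belong to $(W\ot W)_{xx}$ for all $x$, and $f\mapsto e\ot f-f\ot e$ is a morphism of arrays. Thus each $R_i$ is the image of a morphism of Latin arrays, and $(W\ot W)/R_i$ is Latin by Lemma \ref{latin}. With the diagonal array on $k$ we obtain an $X$-grading of $\cb$. The category $\cb\#X$ is connected because the graph is connected and has a loop at each vertex.

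Consider now a grading $\rho$ of $\cb$ by a Hopf algebra. Grouplike elements are invertible, so the $R_i$ are subcomodules of ${}_c\cb_b\ot{}_b\cb_a$. Suppose that a non zero tensor $w\ot v$ spans a subcomodule, with grouplike element $g$. Using the antipode we get
$$w\ot v_{(0)}\ot v_{(1)}=w_{(0)}\ot v\ot S(w_{(1)})g.$$
Hence $\rho(v)=v\ot\gamma$ for a grouplike $\gamma$, and then $\rho(w)=w\ot g\gamma^{-1}$. We apply this to $R_0$, $R_1$ and $R_2$. Each of $e,v_0,v_1$ spans a subcomodule of ${}_b\cb_a$, and each of $e,w_0,w_1$ spans a subcomodule of ${}_c\cb_b$.

Given a grouplike element $\gamma_s$ for each object $s$, we may replace $\rho(f)$ by $f_{(0)}\ot\gamma_{s'}^{-1}f_{(1)}\gamma_s$ for $f\in{}_{s'}\cb_s$. This only relabels the fibres of the smash products. So we may assume that both copies of $e$ and the spaces ${}_{d_i}\cb_c$ are coinvariant. The map
$$W\to(W\ot W)/R_3,\qquad f\mapsto[e\ot f]=[f\ot e],$$
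is injective, as one sees in the symmetric square of $W$. It is colinear for both coactions on $W$, which therefore coincide. Now
$$e\ot1=\rho(e)=\sum_iv_i\ot g_i+\sum_iw_i\ot g'_i$$
forces $g_i=g'_i=1$. The coaction is trivial on $W$, hence on all of $\cb$, and every associated smash product is a trivial covering.
\end{proof}

\begin{rk}\rm
We do not know whether the connected covering in Theorem \ref{nohopf} can be replaced by one of finite order greater than one, for some other algebra.
\end{rk}

\section{Modules}

We return to a commutative ring $k$ and an arbitrary category $\cb$. Modules are covariant $k$-functors with values in $k$-modules.

\begin{defn}
Let $\cb$ be $X$-graded. An \emph{$X$-graded module} is a $\cb$-module $\cn$ with decompositions ${}_a\cn=\bigoplus_{x\in X_a}\cn_x$ such that $\cb_{yx}\cn_x\subset\cn_y$. Morphisms are the module maps which preserve these decompositions.
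\end{defn}

\begin{theo}
Let $\cc\to\cb$ be any covering, with grading $X$ and transport $T$. The category of $\cc$-modules is equivalent to the category of $X$-graded $\cb$-modules. The category of $\cb$-modules is equivalent to the category of $\cc[T]$-modules.
\end{theo}

\begin{proof}
We identify $\cc$ with $\cb\#X$. A graded module $\cn$ gives the $\cc$-module $x\mapsto\cn_x$. Conversely let $\cm$ be a $\cc$-module. We put ${}_a\cn=\bigoplus_{x\in X_a}{}_x\cm$, and $fm=\sum_yp_{yx}(f)m$ for $m\in{}_x\cm$. This is a $\cb$-module by (\ref{mult}), namely the push-down of $\cm$ in the sense of \cite{boga}. For $f\in\cb_{yx}$ the formula reduces to the given action on ${}_x\cm$, so $\cn$ is graded. The two constructions are functorial, and they are mutually inverse since $f=\sum_yp_{yx}(f)$. The last assertion follows from Theorem \ref{quotient}.
\end{proof}

\end{document}
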